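\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\ $\blacksquare$\par\medskip}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\ZZ}{{\bf Z}}

\title{On a converse to Brou\'e's perfect isometry conjecture for principal $p$-blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the principal $p$-blocks of a finite group $G$ and of a Sylow normalizer $N_G(P)$ can be perfectly isometric only if $N_G(P)$ controls $p$-fusion and every composition factor of $G$ has abelian Sylow $p$-subgroups. For $p=2$ these two conditions are also sufficient, and the two blocks are then derived equivalent.
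\end{abstract}

\section{Introduction and preliminaries}

Fix a prime $p$, a finite group $G$ and a Sylow $p$-subgroup $P$ of $G$. We write $b(G)$ for the principal block and $\cF_P(G)$ for the Frobenius category of $G$. Brou\'e \cite{Broue} conjectured that $b(G)$ and $b(N_G(P))$ are perfectly isometric when $P$ is abelian. For non-abelian $P$ such an isometry may or may not exist. Horimoto and Watanabe \cite{HW}, following a conjecture of Rouquier (\cite{Rou}, A.2), constructed one whenever the hyperfocal subgroup $P\cap O^p(G)$ is cyclic. On the other hand there is none for $Sz(8)$ and $p=2$. We ask for which groups the isometry exists, and our main result is as follows.

\begin{theorem}
Suppose that $b(G)$ and $b(N_G(P))$ are perfectly isometric. Then $\cF_P(G)=\cF_P(N_G(P))$, and every composition factor of $G$ has abelian Sylow $p$-subgroups.
\end{theorem}

In particular, for a simple group Brou\'e's hypothesis that $P$ is abelian is necessary. The isometry is not assumed to be compatible with local subgroups or to preserve the trivial character. So the theorem applies to every derived equivalence over the valuation ring $\cO$ fixed below. For $p=2$ we can answer the question completely.

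\begin{theorem}
Let $p=2$. The following are equivalent.

{\rm (i)} $b(G)$ and $b(N_G(P))$ are perfectly isometric.

{\rm (ii)} $b(G)$ and $b(N_G(P))$ are derived equivalent over $\cO$.

{\rm (iii)} $\cF_P(G)=\cF_P(N_G(P))$, and every composition factor of $G$ has abelian Sylow $2$-subgroups.

{\rm (iv)} $O^{2'}(G/O_{2'}(G))$ is a central product of a $2$-group and of groups from the list
\[ SL_2(q),\ PSL_2(q)\ \ (3<q\equiv\pm3 \bmod 8),\quad SL_2(2^a)\ \ (a\ge3),\quad J_1,\quad {}^2G_2(3^{2a+1})\ \ (a\ge1). \]
\end{theorem}

For odd $p$ the converse of Theorem 1 would contain Brou\'e's perfect isometry conjecture for all principal blocks, and we do not prove it.

The earlier negative results known to us concern special families, mainly groups with trivial intersection or extraspecial Sylow subgroups. See Cliff \cite{Cliff}, Robinson \cite{Rob}, Eaton \cite{Eaton}, Narasaki and Uno \cite{NU} and Schwabrow \cite{Sch}. Many of the simple groups in \S 3 occur in these papers. To treat an arbitrary group we need two further tools. The first is Theorem 3 below, which recovers control of fusion from a perfect isometry. The second is an obstruction which passes from a group to its components (Proposition 2 and Lemma 1 in \S 2). Neither depends on the classification of finite simple groups. The classification and published character tables are used in \S 3, where Theorem 1 is proved. In \S 4 we deduce Theorem 2, using known derived equivalences for the groups in (iv).

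General references are \cite{NT} for blocks, \cite{AKO} for fusion and \cite{GLS} for simple groups. Let $n$ be a common multiple of the orders of the groups under consideration. Let $(\cK,\cO,F)$ be a $p$-modular system with $\cO$ complete, $F$ algebraically closed and ${\bf Q}(\sqrt[n]{1})\subseteq\cK$. A block is identified with its idempotent in $\cO G$. For $\chi\in\Irr(G)$, let $e_\chi$ be the corresponding central idempotent of $\cK G$ and $\omega_\chi$ its central character. For $X\subseteq G$ we put $\widehat X=\sum_{x\in X}x$. If $f$ is a class function and $u$ is a $p$-element, then $f^{(u)}$ is the function which agrees with $f$ on the $p$-section of $u$ and is zero elsewhere.

Let $I$ be a perfect isometry from a block $b$ of $G$ to a block $b'$ of $H$. Write $I(\chi)=\pm\chi'$ with $\chi'\in\Irr(b')$, and extend $I$ linearly over $\cK$. We use the following facts from \cite{Broue} (see also \cite{Sam}, \S\S 2 and 4).

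\medskip
(P1) $I$ maps the $\cO$-valued functions in $\cK\Irr(b)$ onto those in $\cK\Irr(b')$.

(P2) $\chi$ and $\chi'$ have the same height.

(P3) The map $e_\chi\mapsto e_{\chi'}$ restricts to an isomorphism $Z(\cO Gb)\to Z(\cO Hb')$.

(P4) A derived equivalence between $\cO Gb$ and $\cO Hb'$ induces a perfect isometry.
\medskip

The next proof combines the indecomposable vectors of Kneser \cite{Kneser} with Burnside's averaging over Galois conjugates. Related integrality arguments occur in \cite{Hertweck} and \cite{Sam}.

\begin{theorem}
Let $G$ and $H$ be finite groups. If $b(G)$ and $b(H)$ are perfectly isometric, then $G$ and $H$ have the same number of conjugacy classes of $p$-elements.
\end{theorem}

\begin{proof}
Let $\zeta$ be a root of unity whose order is the $p$-part of $n$. Only one prime of $\ZZ[\zeta]$ lies over $p$, so $\ZZ[\zeta,1/p]\cap\cO=\ZZ[\zeta]$. Let $\Lambda(G)$ be the set of $\cO$-valued functions which are $\ZZ[\zeta,1/p]$-linear combinations of $\Irr(b(G))$. By (P1), a perfect isometry $I$ maps $\Lambda(G)$ onto $\Lambda(H)$. Let $f\in\Lambda(G)$ and let $u\in G$ be a $p$-element. We make three claims.

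(a) {\it $f^{(u)}\in\Lambda(G)$.}

Let $\chi\in\Irr(b(G))$. By Brauer's second main theorem, $\chi^{(u)}$ is a linear combination of $\Irr(b(G))$. Its coefficients are
\[ (\chi^{(u)},\psi)=d_\chi\, C^{-1}\,{}^t\overline{d_\psi}, \]
where $d_\chi$ is the row of generalized decomposition numbers of $\chi$ at $u$, and $C$ is the Cartan matrix of $C_G(u)$. The rows have entries in $\ZZ[\zeta]$ and $\det C$ is a power of $p$. This gives (a).

(b) {\it The function $\rho\mapsto f(u\rho)$ on the $p$-regular elements of $C_G(u)$ is a $\ZZ[\zeta]$-linear combination of irreducible Brauer characters.}

The coefficients lie in $\ZZ[\zeta,1/p]$, because the generalized decomposition numbers do. They also lie in $\cO$, because the Brauer character table is invertible over $\cO$. This gives (b). In particular the values of $f$ are algebraic integers in ${\bf Q}(\sqrt[n]{1})$.

(c) {\it If $(f,\,1_G^{(u)}-f)=0$, then $f=0$ or $f=1_G^{(u)}$.}

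For $a\in{\bf Q}(\sqrt[n]{1})$ let $m(a)$ be the mean of the Galois conjugates of $a$. If $a$ is a non-zero algebraic integer, then $m(|a|^2)\ge1$ by the inequality of arithmetic and geometric means. Hence
\[ m(|a|^2)\ \ge\ m(|a|^2)^{1/2}\ \ge\ m(a), \]
with equality throughout only for $a=1$. The hypothesis of (c) says that $\sum_{g\in G}|f(g)|^2$ equals the sum of the values of $f$ on the $p$-section of $u$. Applying $m$, we see that $f$ vanishes outside this section and takes only the values $0$ and $1$ on it.

Let $\rho\in C_G(u)$ be $p$-regular, let $r$ be a prime dividing its order, and let $\rho'$ be its $r'$-part. By (b), $f(u\rho)\equiv f(u\rho')$ modulo any prime ideal over $r$. So $f(u\rho)=f(u\rho')$. Repeating this we get $f(u\rho)=f(u)$, which proves (c).

By (a), the parts of $I(1_G^{(u)})$ on the different $p$-sections of $H$ are pairwise orthogonal elements of $\Lambda(H)$. Applying $I^{-1}$ and (c), we find that just one of them is non-zero. Now $I(1_G)=\sum_u I(1_G^{(u)})$, where $u$ runs over representatives of the classes of $p$-elements of $G$. So the number of $p$-sections of $H$ on which $I(1_G)$ is non-zero is at most the number of these classes. By (P2), $I(1_G)$ has degree prime to $p$, and therefore it vanishes at no $p$-element of $H$. Thus $H$ has at most as many classes of $p$-elements as $G$. The theorem follows by symmetry.
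\end{proof}

We recall the following criterion (\cite{AKO}, Proposition I.4.6).

\medskip
(F) {\it If $Q\le P$ has a central series all of whose terms are strongly closed in $P$ with respect to $G$, then $\cF_P(G)=\cF_P(N_G(Q))$.}

\begin{prop}
Let $Q$ be a normal subgroup of $P$. If $b(G)$ and $b(N_G(Q))$ are perfectly isometric, then $\cF_P(G)=\cF_P(N_G(Q))$.
\end{prop}

\begin{proof}
Every class of $p$-elements of $G$ meets $H=N_G(Q)$. So by Theorem 3, elements of $P$ which are conjugate in $G$ are conjugate in $H$. The terms of the upper central series of $Q$ are normal in $H$, and hence they are strongly closed in $P$ with respect to $G$. Now apply (F).
\end{proof}

\begin{rem}{\rm
The cases $Q=P\cap O^p(G)$ and $Q=P$ show that the two statements on fusion from which \cite{HW} starts (Propositions 1 and 2 there) are necessary for its conclusion, whatever the hyperfocal subgroup is.}
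\end{rem}

\section{Irreducible characters of height zero in $b(G)$}

Let $\Irr_0(G)$ be the set of characters in $\Irr(b(G))$ of degree prime to $p$, and let $\Irr_+(G)$ be its complement in $\Irr(b(G))$. Put
\[ e_0(G)=\sum_{\chi\in\Irr_0(G)}e_\chi,\qquad J(G)=\{\,t\in Z(\cO G)\mid te_0(G)=t\,\}. \]
We define two non-zero ideals of $\cO$ by
\[ \alpha(G)=\{\,a\in\cO\mid ae_0(G)\in\cO G\,\},\qquad \beta(G)=\{\,\omega_{1_G}(t)\mid t\in J(G)\,\}. \]
Clearly $\alpha(G)\subseteq\beta(G)$. We call $G$ {\it balanced} if $\alpha(G)=\beta(G)$. Neither ideal changes when $G$ is replaced by $G/O_{p'}(G)$. Characters of height zero and the derived subgroup $P'$ also play a leading part in the weakened isometries of \cite{Eaton} and \cite{NU}.

\begin{prop}
If $b(G)$ and $b(N_G(P))$ are perfectly isometric, then $\alpha(G)=\beta(G)=|P'|\cO$. In particular $G$ is balanced.
\end{prop}

\begin{proof}
Put $N=N_G(P)$. By the theorems of Clifford and It\^o, an irreducible character of $N$ has degree prime to $p$ exactly when its kernel contains $P'$. Hence
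\[ |P'|\,e_0(N)=\widehat{P'}\,b(N)\in\cO N. \]
Let $t\in J(N)$. Then $xt=t$ for all $x\in P'$, so $t=\widehat{P'}t_1$ for some $t_1\in\cO N$. On an $\cO N$-lattice affording $\psi\in\Irr_0(N)$, the element $t$ acts both as the scalar $\omega_\psi(t)$ and as $|P'|t_1$. Therefore $\omega_\psi(t)\in|P'|\cO$ for every $\psi\in\Irr_0(N)$.

By (P2), the isomorphism in (P3) sends $e_0(N)$ to $e_0(G)$ and $J(N)$ onto $J(G)$. Also $1_G$ corresponds to some $\psi\in\Irr_0(N)$. So $\beta(G)\subseteq|P'|\cO\subseteq\alpha(G)$.
\end{proof}

\begin{lem}
Suppose that $G$ is balanced.

{\rm (i)} A normal subgroup $M$ of index prime to $p$ is balanced.

{\rm (ii)} If $Z$ is a $p$-subgroup of $Z(G)\cap G'$, then $G/Z$ is balanced.

{\rm (iii)} If $G=G_1\times G_2$, then $G_1$ is balanced.
\end{lem}

\begin{proof}
(i) Put $b=b(G)$. We have $b\,b(M)=b$, and Clifford theory gives $e_0(G)=e_0(M)b$. For $t\in J(M)$, the element $b\sum_{g\in G/M}t^g$ lies in $J(G)$ and has augmentation $|G:M|\,\omega_{1_M}(t)$. Hence $\beta(M)\subseteq\beta(G)$.

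Let $\tau:\cK G\to\cK M$ be the map which deletes the terms outside $M$. It is a homomorphism of $\cK M$-bimodules, so $\tau(b)$ belongs to the local ring $Z(\cO Mb(M))$. Put $W=O_{p'}(C_G(P))$. By Brauer's third main theorem, the Brauer homomorphism at $P$ sends $b$ to $|W|^{-1}\widehat W$. Summing the coefficients of $b$ over the $P$-conjugacy classes contained in $M$, we see that the augmentation of $\tau(b)$ has image $|W\cap M|/|W|\ne0$ in $F$. Thus $\tau(b)$ is a unit of $Z(\cO Mb(M))$.

If $a\in\alpha(G)$, then $ae_0(M)\tau(b)=\tau(ae_0(G))\in\cO M$, and so $a\in\alpha(M)$. We now have
\[ \alpha(G)\subseteq\alpha(M)\subseteq\beta(M)\subseteq\beta(G), \]
and (i) follows.

(ii) Taking determinants shows that $Z$ is in the kernel of every irreducible character of degree prime to $p$. As $Z$ is a central $p$-subgroup, we get $\Irr_0(G)=\Irr_0(G/Z)$. The natural isomorphism $\cK G\widehat Z\to\cK[G/Z]$ sends $e_0(G)$ to $e_0(G/Z)$, and it maps $\cO G\cap\cK G\widehat Z$ onto $|Z|\,\cO[G/Z]$. Hence $\alpha(G)=|Z|\alpha(G/Z)$ and $\beta(G)=|Z|\beta(G/Z)$.

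(iii) Since $e_0(G)=e_0(G_1)\otimes e_0(G_2)$, we have
\[ \alpha(G)=\alpha(G_1)\alpha(G_2)\subseteq\beta(G_1)\beta(G_2)\subseteq\beta(G). \]
These are non-zero ideals of a discrete valuation ring. So equality forces $\alpha(G_1)=\beta(G_1)$.
\end{proof}

For $g\in G$ we put
\[ s(g)=\sum_{\chi\in\Irr_+(G)}\chi(1)\chi(g). \]

\begin{lem}
The group $G$ is not balanced if the following two conditions hold.

{\rm (A)} $\sum_{u\in P\setminus P'}\chi(u)=0$ for every $\chi\in\Irr_+(G)$.

{\rm (B)} For some $g\in G$, $s(g)$ is a rational integer not divisible by $|P:P'|$.
\end{lem}

\begin{proof}
The coefficient of $g^{-1}$ in $b(G)-e_0(G)$ is $s(g)/|G|$. So (B) gives $|P'|\notin\alpha(G)$.

Put $t=|G:P|^{-1}\sum_x (\widehat{P'})^x\in Z(\cO G)$, where $x$ runs over a right transversal of $P$ in $G$. For $\chi\in\Irr_+(G)$, condition (A) gives
\[ \omega_\chi(t)=\frac{\chi(\widehat{P'})}{\chi(1)}=\frac{\chi(\widehat P)}{\chi(1)}=\frac{|P|}{\chi(1)}\,(\chi\!\downarrow_P,1_P), \]
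and hence $\omega_\chi(t)e_\chi\in\cO G$. It follows that
\[ te_0(G)=tb(G)-\sum_{\chi\in\Irr_+(G)}\omega_\chi(t)e_\chi\in J(G). \]
This element has augmentation $|P'|$, so $|P'|\in\beta(G)$.
\end{proof}

\section{Simple groups and a proof of Theorem 1}

Let $S$ be a simple group with a non-abelian Sylow $p$-subgroup $Q$ such that $\cF_Q(S)=\cF_Q(N_S(Q))$. By Goldschmidt \cite{Gold} and by Flores and Foote \cite{FF} (see \cite{Asch}, Theorem 15.6), one of the following holds.

\medskip
(S1) $S$ is $Sz(q)$ $(q\ge8)$, $PSU_3(q)$ $(q\ge3)$ or ${}^2G_2(q)$ $(q\ge27)$, and $q$ is a power of $p$.

(S2) $p=3$ and $S=G_2(q)$, where $q\ge4$, $3\nmid q$ and $q\not\equiv\pm1 \bmod 9$.

(S3) $(S,p)$ is $(J_2,3)$, $(J_3,3)$, $(HS,5)$, $(McL,5)$, $(Co_3,5)$, $(Co_2,5)$ or $(J_4,11)$.

\begin{prop}
None of the groups in {\rm (S1)--(S3)} is balanced.
\end{prop}

\begin{proof}
We verify (A) and (B) of Lemma 2. In case (S1), $b(S)$ contains every irreducible character except the Steinberg character.

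Let $S=Sz(q)$ with $q=2r^2$ and $r\ge2$ (\cite{Suzuki}). Then $|Q:Q'|=q$, and $\Irr_+(S)$ consists of two characters of degree $r(q-1)$. Their values on $Q\setminus Q'$ are $\pm r\sqrt{-1}$. Thus $\chi(u)+\chi(u^{-1})=0$ there, and (A) holds. Both characters take the value $1$ at a non-identity element $g$ of a torus of order $q+2r+1$. So $s(g)=2r(q-1)$, which is not divisible by $q$.

Let $S=PSU_3(q)$ (\cite{SF}). Then $|Q:Q'|=q^2$. One character in $\Irr_+(S)$ has degree $q(q-1)$, and the others have degree $q(q^2-q+1)$. All of them vanish on $Q\setminus Q'$, which consists of regular unipotent elements. Let $g\ne1$ lie in a torus of order $(q^2-q+1)/(3,q+1)$. The first character takes the value $-1$ at $g$, and the others vanish at $g$. So $s(g)=-q(q-1)$, which is not divisible by $q^2$.

Let $S={}^2G_2(q)$ with $q=3r^2$ and $r\ge3$ (\cite{Ward}). Then $|Q:Q'|=q$. The set $\Irr_+(S)$ consists of one character of degree $q(q^2-q+1)$ and of two characters of each of the degrees
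\[ \tfrac12r(q-1)(q+3r+1),\qquad \tfrac12r(q-1)(q-3r+1),\qquad r(q^2-1). \]
The set $Q\setminus Q'$ is divided equally among the three classes of elements of order $9$. The values of any $\chi\in\Irr_+(S)$ on these three classes have sum zero, so (A) holds. Let $g\neq1$ lie in a torus of order $q+3r+1$. The characters of the last two degrees take the value $1$ at $g$, and the others vanish at $g$. Hence
\begin{equation}
s(g)=r(q-1)(q-3r+1)+2r(q^2-1)=3r(q-1)(q-r+1).
\end{equation}
The $3$-part of this number is $3r<q$, so (B) holds.

Let $S=G_2(q)$ be as in (S2) (\cite{HS}). Then $|Q:Q'|=9$. Let $q\equiv\varepsilon \bmod 3$ with $\varepsilon=\pm1$, and put $\Phi=q^2-\varepsilon q+1$. We have $|\Irr_0(S)|=9$. The set $\Irr_+(S)$ consists of two cuspidal unipotent characters of degree $q(q^2-1)^2/3$ and of three characters of degrees
\[ \tfrac16\,q(q-\varepsilon)^2\Phi,\qquad (q^6-1)/(q-\varepsilon),\qquad q(q^6-1)/(q-\varepsilon). \]
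Let $g$ be an element of prime order in a torus of order $\Phi$. This torus is a Hall subgroup, so the last three characters vanish at $g$. The first two take the value $\varepsilon$ at $g$. Thus $s(g)=2\varepsilon q(q^2-1)^2/3$, which is not divisible by $9$. Condition (A) is checked below.

For (S3) we take the following data from \cite{Atlas}. In every row $|Q:Q'|=p^2$. The value at $g$ of each character listed is the element of $\{0,1,-1\}$ which is congruent to its degree modulo the order $o(g)$.
\[ \begin{array}{|c|c|l|c|r|}
\hline
S&p&\mbox{degrees in }\Irr_+(S)&o(g)&s(g)\\ \hline
J_2&3&21,\ 21,\ 300,\ 336&7&-300\\
J_3&3&816,\ 1140,\ 1920,\ 1920,\ 1920,\ 1938,\ 1938&19&4944\\
HS&5&770,\ 770,\ 770,\ 2520&11&2520\\
McL&5&770,\ 770,\ 3520,\ 3520,\ 10395,\ 10395&7&-7040\\
Co_3&5&3520,\ 3520,\ 8855,\ 57960,\ 80960,\ 249480&11&57960\\
Co_2&5&10395,\ 10395,\ 212520,\ 239085,\ 239085,&23&-20790\\
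&&637560,\ 1943040&&\\
J_4&11&35411145\ (\mbox{twice}),\ 786127419\ (\mbox{three times}),&43&-2692972480\\
&&1085604531,\ 2692972480&&\\ \hline
\end{array} \]
No entry of the last column is divisible by $p^2$, so (B) holds. For $p=5$ and $p=11$, the characters listed vanish on all classes which meet $Q\setminus Q'$. These are $5B$ and $5C$ for $HS$, the class $5B$ for $McL$, $Co_3$ and $Co_2$, and $11B$ for $J_4$. For $J_3$, the set $Q\setminus Q'$ is divided equally among the algebraically conjugate classes $9A$, $9B$, $9C$, and the three values of each character listed have sum zero. So (A) holds in these cases.

It remains to prove (A) for $J_2$ and $G_2(q)$. In both cases $Q$ is extraspecial of order $27$ and exponent $3$, and $|\Irr_0(S)|=9$. Let $u\in Q\setminus Q'$. Since $Q'=Z(Q)$ is strongly closed, a Sylow $3$-subgroup of $C_S(u)/\langle u\rangle$ has order $3$. So the Cartan matrix $C$ of $b(C_S(u))$ is
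\[ (9)\qquad\mbox{or}\qquad \begin{pmatrix}6&3\\3&6\end{pmatrix}. \]
Let $l$ be the size of $C$. For $\chi\in\Irr(b(S))$, the number $9(\chi^{(u)},\chi^{(u)})$ is $|d_1|^2$ if $l=1$, and $|d_1|^2+|d_2|^2+|d_1-d_2|^2$ if $l=2$. Here the $d_i\in\ZZ[\sqrt[3]{1}]$ are the generalized decomposition numbers of $\chi$ at $u$. Hence $(\chi^{(u)},\chi^{(u)})\ge l/9$ whenever $\chi(u)\ne0$. This applies to the nine characters in $\Irr_0(S)$. By the orthogonality relations, the sum of $(\chi^{(u)},\chi^{(u)})$ over $\Irr(b(S))$ is $l$. So every $\chi\in\Irr_+(S)$ vanishes at $u$.
\end{proof}

\begin{rem}{\rm
The right hand side of (1) is divisible by $q$ when $q=3$. This agrees with \cite{HW}, since ${}^2G_2(3)=SL_2(8)\rtimes C_3$ has a cyclic hyperfocal subgroup. The same group shows that $P$ need not be abelian in Theorem 1, even when $G$ is almost simple.}
\end{rem}

In the next two lemmas we assume that
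\begin{equation}
O_{p'}(G)=1\qquad\mbox{and}\qquad\cF_P(G)=\cF_P(N_G(P)).
\end{equation}
Let $E$ be the product of the components of $G$, and put $R=O_p(G)$. Then $Z(E)\le R$ and $C_G(ER)\le R$.

\begin{lem}
Let $L$ be a component of $G$ and put $Q=P\cap L$.

{\rm (i)} In both $L$ and $L/Z(L)$, the normalizer of a Sylow $p$-subgroup controls fusion.

{\rm (ii)} $P$ normalizes $L$ and centralizes $N_L(Q)/QC_L(Q)$.

{\rm (iii)} $R$ is a Sylow $p$-subgroup of $C_G(E)$.

{\rm (iv)} $G/E$ is $p$-solvable.
\end{lem}

\begin{proof}
(i) By (2), the terms of the upper central series of $P$ are strongly closed. Their intersections with $L$ form a central series of $Q$ to which (F) applies in $L$. Control of fusion passes to the quotient by the $p$-group $Z(L)$.

(ii) Put $D=P\cap E$. By (2), $N_G(D)=C_G(D)N_G(P)$. So $P$ induces a normal subgroup of $N_G(D)/C_G(D)$. Let $h\in N_L(Q)$ and $u\in P$. Since $h$ centralizes the other components, it normalizes $D$. Therefore $[h,u]$ induces on $D$ an automorphism of $p$-power order.

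As $L$ is not $p$-nilpotent, (i) and the theorem of Frobenius give a $p'$-element $h\in N_L(Q)$ which does not centralize $Q$. If $L^u\ne L$, then $[h,u]=h^{-1}h^u$ is a $p'$-element acting on $Q$ as $h^{-1}$, a contradiction. So $P$ normalizes $L$. Now for any $h\in N_L(Q)$, the element $[h,u]\in N_L(Q)$ induces an automorphism of $p$-power order on $Q$. Hence it lies in $QC_L(Q)$.

(iii) Put $C=C_G(E)$. By (2), $G=C_G(R)N_G(P)$, so the image of $P\cap C$ in $G/C_G(R)$ is normal. Since $C\cap C_G(R)\le R\le P\cap C$, it follows that $P\cap C$ is normal in $G$. Thus $P\cap C=R$.

(iv) Let $G_0$ be the intersection of the normalizers of the components. By (ii), $G/G_0$ is a $p'$-group. The group $G_0/EC$ embeds in the product of the outer automorphism groups of the components, and these are solvable by the classification. Finally $EC/E$ is $p$-solvable by (iii).
\end{proof}

By Walter \cite{Walter} and the identification of the groups of Ree type, the non-abelian simple groups with abelian Sylow $2$-subgroups are the simple groups listed in Theorem 2 (iv).

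\begin{lem}
Let $L$ be a component of $G$ and put $S=L/Z(L)$. If $S$ has non-abelian Sylow $p$-subgroups, or if $p=2$, then $P$ induces inner automorphisms on $L$.
\end{lem}

\begin{proof}
Since ${\rm Aut}(L)$ embeds in ${\rm Aut}(S)$, it is enough to show that each $u\in P$ induces an inner automorphism on $S$. Let $Q$ now denote the image of $P\cap L$ in $S$. By Lemma 3, $u$ centralizes $N_S(Q)/QC_S(Q)$, and $S$ occurs in (S1)--(S3) or in Walter's list.

We may assume that $p$ divides $|\Out(S)|$. This excludes $Sz(q)$ and (S3), and also $J_1$ and ${}^2G_2(q)$ when $p=2$. It excludes (S2) as well, because $q$ is not a cube there.

Suppose that $p=2$ and $S=PSL_2(q)$ with $q\equiv\pm3\bmod 8$. If $u$ is not inner, then $S$ and $u$ generate $PGL_2(q)$ in ${\rm Aut}(S)$. The normalizer of $Q$ in this group is the symmetric group of degree $4$. So $u$ inverts $N_S(Q)/Q\cong C_3$, a contradiction.

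In the remaining cases $S$ is $SL_2(q)$, ${}^2G_2(q)$ or $PSU_3(q)$ in characteristic $p$. Here $C_S(Q)\le Q$, and $N_S(Q)/Q$ is cyclic of order $q-1$, $q-1$ or $(q^2-1)/(3,q+1)$ respectively. Write $u$ as the product of an inner-diagonal automorphism and a field automorphism, both normalizing $Q$. The first factor centralizes $N_S(Q)/Q$. The field automorphisms act on this cyclic group by the maps $x\mapsto x^{p^i}$. This action is faithful; for $PSU_3(q)$ this follows from $q-1<(q^2-1)/3$. So $u$ is inner-diagonal. The group of outer diagonal automorphisms has order prime to $p$, and hence $u$ is inner.
\end{proof}

\noindent{\bf Proof of Theorem 1.} The statement on fusion is Proposition 1 with $Q=P$. By Proposition 2, $G$ is balanced. Both properties pass to $G/O_{p'}(G)$, so we may assume (2). By Lemma 3 (iv), it suffices to show that $S=L/Z(L)$ has abelian Sylow $p$-subgroups for every component $L$.

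Suppose that this fails for $L$. Let $M$ be the product of the $G$-conjugates of $L$, and put $G_1=MC_G(M)$. Lemma 4 gives $P\le G_1$. So $G_1$ is a normal subgroup of index prime to $p$, and it is balanced by Lemma 1 (i). The $p$-group $Z=Z(M)$ lies in $Z(G_1)\cap G_1'$, and
\[ G_1/Z\ \cong\ S\times\cdots\times S\times C_G(M)/Z. \]
By Lemma 1 (ii) and (iii), $S$ is balanced. But $S$ occurs in (S1)--(S3) by Lemma 3 (i). This contradicts Proposition 3. $\blacksquare$

\section{Tilting complexes and a proof of Theorem 2}

From now on $p=2$. Let $U\le L$ be finite groups. By a {\it tilting complex for $(L,U)$} we mean a bounded complex of $(\cO Lb(L),\cO Ub(U))$-bimodules which induces a derived equivalence and whose terms are finitely generated and projective on each side. We regard it as a complex of $\cO[L\times U]$-modules. A group which acts on $L$ and stabilizes $U$ acts diagonally on $L\times U$.

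\begin{lem}
Let $L$ be $SL_2(q)$ with $3<q\equiv\pm3\bmod8$, or $SL_2(2^a)$ with $a\ge3$, or $J_1$, or ${}^2G_2(3^{2a+1})$ with $a\ge1$. Let $A$ be the group of field automorphisms of $L$ of odd order, with $A=1$ for $J_1$. Then there are an $A$-invariant Sylow $2$-subgroup $Q$ of $L$, with normalizer $U$, and a tilting complex $X$ for $(L,U)$ with the following properties.

{\rm (i)} The left and right actions of $Z(L)$ on $X$ agree.

{\rm (ii)} $X$ extends to a complex of $\cO[(L\times U)\rtimes A]$-modules.

{\rm (iii)} The virtual character of $U\rtimes A$ afforded by $\cK\otimes_{\cO L}X$ is, up to sign, an irreducible character in $b(U\rtimes A)$.
\end{lem}

\begin{proof}
If $L$ is simple, then (i) is empty. A complex with property (ii) is provided by Craven and Rouquier (\cite{CR}, \S\S 4 and 6), building on work of Okuyama, Gollan and Marcus. This equivariant statement is the form in which they verify Brou\'e's conjecture for these simple groups.

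Let $L=SL_2(q)$ with $q$ odd. Choose $Q\cong Q_8$ inside $SL_2$ of the prime field, so that $A$ centralizes $Q$. Then $U\cong SL_2(3)$. Both principal blocks have defect group $Q_8$ and three simple modules. Hence they are derived equivalent over $\cO$, by Eisele \cite{Eisele}. In each block the central involution $z$ acts as $1$ on the characters of height zero and as $-1$ on the others. By (P2), the induced isomorphism of centres sends $z$ to $z$. So one block is isomorphic, as an $\cO\langle z\rangle$-algebra, to the endomorphism algebra of a one-sided tilting complex over the other. Both blocks are free over $\cO\langle z\rangle$. Rickard's construction of two-sided complexes (\cite{Rickard}, \S 3), carried out over this base ring, gives $X$ with property (i).

Since $A$ centralizes $Q$, the theorem of Alperin \cite{Alperin} and Dade \cite{Dade} shows that multiplication by $b(L\rtimes A)$ is an isomorphism from $\cO Lb(L)$ onto $\cO[L\rtimes A]b(L\rtimes A)$. The same holds for $U$. So $X$ extends to $(L\rtimes A)\times(U\rtimes A)$, and (ii) follows by restriction.

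In all cases the virtual character in (iii) is, up to sign, an extension $\tilde\psi$ of some $\psi\in\Irr(b(U))$. The block $b(U\rtimes A)$ contains a character lying over $\psi$. By Gallagher's theorem this is $\lambda\tilde\psi$ for a linear character $\lambda$ of $A$. Twisting the action of $A$ on $X$ by $\lambda$, we obtain (iii).
\end{proof}

\noindent{\bf Proof of Theorem 2.} We may assume that $O_{2'}(G)=1$. Let $E$ be the product of the components of $G$, and put $R=O_2(G)$. By (P4), (ii) implies (i). By Theorem 1, (i) implies (iii).

Assume (iii). By Lemma 4 we have $P\le EC_G(E)$, and then Lemma 3 (iii) gives $P\le ER$. Thus $O^{2'}(G)=ER$. Among the simple groups in Walter's list, $PSL_2(q)$ with $q$ odd has Schur multiplier of order $2$, and the others have trivial multiplier. This gives (iv).

Assume (iv), so that $M=O^{2'}(G)$ equals $ER$. We prove (ii) by the method of Marcus \cite{Marcus}. Write $N_G(P)=P\rtimes T$ with $|T|$ odd. The Frattini argument gives $G=MT$. Let $L_1,\dots,L_k$ be the universal covering groups of the components of $G$. The action of $T$ on $M$ lifts to
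\[ \tilde M=L_1\times\cdots\times L_k\times R. \]
The kernel $Z$ of $\tilde M\to M$ is a $T$-invariant central $2$-subgroup. The preimage of $P$ is $Q_1\times\cdots\times Q_k\times R$, where $Q_i$ is a Sylow $2$-subgroup of $L_i$. Its normalizer in $\tilde M$ is $\tilde U=U_1\times\cdots\times U_k\times R$, where $U_i=N_{L_i}(Q_i)$.

Choose one factor $L_i$ from each $T$-orbit, and let $T_i$ be its stabilizer in $T$. Take $A_i$ and $X_i$ from Lemma 5, conjugated so that the Sylow subgroup there is $Q_i$. As $|T_i|$ is odd, $T_i$ acts on $L_i$ through a homomorphism to $(U_i/Z(L_i))\rtimes A_i$, and this lifts to a homomorphism $T_i\to U_i\rtimes A_i$. Embed $U_i\rtimes A_i$ diagonally in $(L_i\times U_i)\rtimes A_i$. Then $X_i$ becomes a complex for $(L_i\times U_i)\rtimes T_i$. For the other factors in the orbit we take conjugates of $X_i$. By tensor induction, with the usual signs for permuting factors (\cite{Marcus}, \S 4), the tilting complex
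\[ X_1\otimes\cdots\otimes X_k\otimes\cO R \]
for $(\tilde M,\tilde U)$ extends to $(\tilde M\times\tilde U)\rtimes T$. The left and right actions of $Z$ on it agree, and its terms are free over $\cO Z$. Hence base change along $\cO Z\to\cO$ gives a tilting complex $X$ for $(M,N_M(P))$ which extends to $(M\times N_M(P))\rtimes T$.

Put $G^*=M\rtimes T$ and $N^*=N_M(P)\rtimes T$. Since $|T|$ is odd, the complex induced from $X$ to $G^*\times N^*$ gives a derived equivalence between $\cO G^*b(M)$ and $\cO N^*b(N_M(P))$ (\cite{Marcus}, Theorem 3.4). Under it the trivial character corresponds, up to sign and complex conjugation, to the irreducible character $\Psi$ of $N^*$ afforded by $\cK\otimes_{\cO M}X$.

We claim that $\Psi$ lies in $b(N^*)$. As $P$ is normal in $N^*$, we must show that $O_{2'}(N^*)$ is in the kernel of $\Psi$. Let $h\in\tilde U\rtimes T$ be an element of odd order which maps into $O_{2'}(N^*)$. Then $h$ centralizes $P/R\cong\prod_i Q_i/Z(L_i)$. So it normalizes each $L_i$ and centralizes each $Q_i$. Its image in $U_i\rtimes A_i$ therefore lies in $O_{2'}(U_i\rtimes A_i)$. By Lemma 5 (iii), $h$ has the same alternating trace as the identity on each $\cK\otimes_{\cO L_i}X_i$, and hence on their tensor product. This proves the claim.

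Thus $b(G^*)$ and $b(N^*)$ are derived equivalent. The natural surjections $G^*\to G$ and $N^*\to N_G(P)$ have kernels of odd order, so they induce isomorphisms of principal block algebras. This gives (ii). $\blacksquare$

\end{document}
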